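\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Geodesically complete cosmology in a brane-antibrane system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that a universe and an anti-universe joined by a wormhole have no big bang and an infinite age. That argument is approximate, and an infinite age does not exclude a singularity. We obtain such a cosmology as an exact solution for a probe D3-brane in a smooth type IIB background, and prove that it is geodesically complete with bounded curvature. First, we integrate all expanding solutions with $SO(3)\times SO(1,1)$ symmetry. They are nonsingular if and only if one integration constant vanishes and the string charge does not exceed a sharp threshold. Below the threshold, the solution necessarily consists of two asymptotically de Sitter universes, on a brane and an antibrane, joined by traversable wormholes. Then we show that, outside a set of measure zero, every compact family of freely falling observers keeps its infinite past and future under small nonlinear perturbations without symmetry. The same results hold for M5-branes in M-theory.
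\end{abstract}

\maketitle

\section{Introduction}

Ali and Das argued that a quantum corrected Raychaudhuri equation replaces the big bang by an infinite past \cite{AD}, a conclusion disputed in \cite{Lashin}. Sepehri proposed that string theory and M-theory do the same \cite{Sepehri}. In his scenario, fundamental strings turn into a BIon, that is, a brane and an antibrane joined by a wormhole, and the scale factor vanishes only at infinite time. His derivation uses approximate actions and matches their stress tensor to an assumed metric. It also tests only the range of cosmic time, which can be infinite in a geodesically incomplete spacetime \cite{BGV,Kinney}.

This leaves open whether an expanding BIon without singularities exists. We show that it does, by solving the nonlinear Dirac--Born--Infeld (DBI) equations. A Ramond--Ramond field pushes the brane and the antibrane apart, while the wormholes, threaded by fundamental strings, hold them together. When the two forces balance, the surface that would have been the big bang becomes a regular horizon. The anti-universe and the wormholes are found by continuing the solution through this horizon.

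One may wonder why a curved background is needed. In flat space, the conserved energy of a closed brane is at least its tension times its volume, so it cannot expand without bound. We use a version with flux of Witten's bubble of nothing \cite{Witten,AFHS}, obtained by continuing a black brane \cite{HS}; related charged bubbles appear in \cite{Horowitz}. As in mirage cosmology \cite{KK}, the brane is a classical probe and the metric of the universe is the induced metric.

One may also ask how the result differs from known solutions. The BIons of \cite{CM,Gibbons,Heat} are static. In their time-dependent continuations, the throat accelerates outward and consumes the pair \cite{Wang,Hashimoto}. Bouncing and de Sitter brane universes are known \cite{KM,Bubble}, but they have no wormhole to an anti-universe. The wormholes of \cite{MN} have a causal structure like ours, but they solve only effective four-dimensional equations, without a complete bulk solution. To our knowledge, no complete BIon joining two expanding universes has been obtained before. Our first integral is a curved-space relative of those for branes in a constant Ramond--Ramond field \cite{Emparan,Hashimoto}, and its uncharged Riemannian version belongs to the class studied in \cite{Tojeiro}. The use of horizons to localize a stability proof comes from \cite{Ringstrom,Wong}.

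Section \ref{s2} contains the construction, the classification and the proofs in string theory. Section \ref{s3} carries them to M-theory. Section \ref{s4} summarizes the results and their limits.

\section{A BIon without a big bang}\label{s2}

In this section, we build the background, solve the D3-brane equations in it, and determine which solutions are nonsingular.

We begin with the criterion. In the mechanism of \cite{AD}, the Hubble parameter obeys $\dot H=F(H)$ and approaches a zero of $F$ as $t\to-\infty$. If that zero is positive, the affine length $\int_{-\infty}a\,dt$ of a light ray is finite although the age is infinite \cite{BGV}. We therefore demand that every geodesic extend to all values of its affine parameter.

\emph{Background.} Fix $\rho_0>0$ and $0<\alpha<\pi/2$. Let $ds_4^2$ and $\omega_4$ be the metric and volume form of unit de Sitter space $dS_4$. Take a constant dilaton and
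\begin{align}
ds^2&=h^{1/2}\Big(\rho^2ds_4^2+\rho_0^2dz^2+\frac{d\rho^2}{f}\Big)+h^{-1/2}\big(f\,d\chi^2+dy_1^2+dy_2^2+dy_3^2\big),\nonumber\\
F_5&=3\rho_0^4\sin\alpha\cos\alpha\,(1+*)\,\omega_4\wedge dz,\qquad
f=1-\frac{\rho_0^3}{\rho^3},\qquad h=1-\frac{\rho_0^3\sin^2\alpha}{\rho^3},\label{bg}
\end{align}
with $\rho\ge\rho_0$ and all other fields zero. We give $\chi$ the period $\frac{4\pi}{3}\rho_0\cos\alpha$, so that the $(\rho,\chi)$ plane closes smoothly at $\rho_0$.

The form $F_5$ is smooth, closed and self-dual. Its orthonormal components have magnitude $\mathcal E=3\rho_0^3\sin\alpha\cos\alpha/(\rho^4h^{5/4})$. Einstein's equations require the Ricci eigenvalue $-\mathcal E^2/4$ along $dS_4$ and $z$, and $+\mathcal E^2/4$ along the other directions. A factor with warping $e^{2a(\rho)}$ and Einstein constant $k$ has eigenvalue $ke^{-2a}-\Box a$. Here $\Box=h^{-1/2}\rho^{-4}\partial_\rho\,\rho^4f\,\partial_\rho$, so
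\begin{equation}
\Box\ln\rho=\frac{3}{h^{1/2}\rho^2},\qquad \Box\ln f=0,\qquad \Box\ln h=\mathcal E^2.\label{box}
\end{equation}
These identities give all the equations except the $\rho\rho$ one. By the Bianchi identity, the error in that eigenvalue, times the squared volume density of the level sets of $\rho$, is constant. The density vanishes at $\rho_0$, so the error is zero.

The background is a warped product of a complete Riemannian base with $dS_4$, and the warp factor is bounded away from zero. Hence a geodesic has bounded speed in the base and traces a geodesic of $dS_4$ at a bounded rate. Thus (\ref{bg}) is a complete solution of IIB supergravity.

\emph{Brane equations.} The set $\mathcal M=\{\rho=\rho_0,\ y=0\}$ is fixed by isometries, and so is totally geodesic. Its metric is $\ell^2(ds_4^2+dz^2)$, with $\ell^2=\rho_0^2\cos\alpha$. Since $F_5$ has no component with exactly one leg normal to $\mathcal M$, a D3-brane inside $\mathcal M$ feels no force out of it. Measuring lengths in units of $\ell$, its full equations therefore follow from
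\begin{equation}
S=-T_3\ell^4\Big[\int d^4\xi\sqrt{-\det(g+\mathcal F)}-3\lambda\int z\,\omega_4\Big],\qquad \lambda=\tan\alpha,\label{action}
\end{equation}
where $g$ is the induced metric and $\mathcal F=2\pi\alpha'F/\ell^2$. Let $S^{ab}$ and $A^{ab}$ be the symmetric and antisymmetric parts of $[\det(g+\mathcal F)/\det g]^{1/2}(g+\mathcal F)^{-1}$. The equations are
\begin{equation}
S^{ab}\nabla_an_b=-3\lambda,\qquad \nabla_aA^{ab}=0,\qquad d\mathcal F=0.\label{eom}
\end{equation}
The unit normal $n$ points to decreasing $z$ on a brane and to increasing $z$ on an antibrane.

Write $dS_4$ as $UV+r^2=1$, where $U=X_1+X_0$, $V=X_1-X_0$ and $r=|\vec X|$ with $\vec X\in\mathbb R^3$. Away from $r=1$,
\begin{equation}
ds_4^2=-\Delta\,dt^2+\frac{dr^2}{\Delta}+r^2d\Omega^2,\qquad \Delta=1-r^2.
\end{equation}
We call a solution in $\mathcal M$ invariant if it is preserved by rotations of $\vec X$ and by the boost $\partial_t$. In the future region $r>1$, such a solution is a homogeneous expanding universe with time coordinate $r$. We will prove three statements.

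\begin{itemize}
\item[(A)] Up to shifts and reflection of $z$, the invariant expanding solutions are labelled by a constant $c$ and two charges $Q_e,Q_m$. Put $Q=(Q_e^2+Q_m^2)^{1/2}$. Such a solution has a geodesically complete invariant extension if and only if $c=0$ and $Q\le Q_*$, where
\begin{equation}
Q_*^2=\max_{r\ge0}G(r),\qquad G(r)=\lambda^2\frac{(1-r)(1+r+r^2)^2}{1+r}-r^4.\label{G}
\end{equation}
\item[(B)] For $c=0$ and $Q<Q_*$, the extension $\Sigma$ is embedded, analytic and globally hyperbolic, with bounded curvature invariants. It consists of a brane and an antibrane joined by two traversable wormholes. At large $r$, both approach de Sitter space with Hubble rate $1/(\ell\cos\alpha)$. Apart from an exceptional set of measure zero, timelike geodesics reach $r=\infty$ in both directions.
\item[(C)] Let $\mathcal K$ be a compact set of initial velocities, on the slice $X_0=0$ of $\Sigma$, of nonexceptional timelike geodesics. Perturb the Cauchy data for the embedding in $\mathcal M$ and for the gauge field, respecting the constraints but no symmetry. If the perturbation is small enough in $C^\infty$, all geodesics starting from $\mathcal K$ remain complete in both directions, and the curvature along them has the same de Sitter limit.
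\end{itemize}

\emph{Integration.} An invariant closed two-form is $\mathcal F=e(r)\,\epsilon_2+Q_m\epsilon_{S^2}$, where $\epsilon_2$ is the area form orthogonal to the spheres and $\epsilon_{S^2}$ is that of the unit sphere. Gauss's law says that $e\sqrt{r^4+Q_m^2}/\sqrt{1-e^2}$ is a constant $Q_e$. Hence
\begin{equation}
e=\frac{Q_e}{W},\qquad W=\sqrt{r^4+Q^2}.\label{flux}
\end{equation}
For $N$ fundamental strings $Q_e=\pi g_s\alpha'N/\ell^2$, while $Q_m$ counts D-strings. It follows that $S^{ab}$ equals $(r^2/W)g^{ab}$ along the spheres and $(W/r^2)g^{ab}$ orthogonal to them.

Write $n=\sigma(r)\,dr-\beta(r)\,dz$. This is always possible for $r>1$, where a timelike invariant hypersurface is a graph $z(r)$. The induced metric is
\begin{equation}
g=-\Delta\,dt^2+\frac{dr^2}{\Delta\,b}+r^2d\Omega^2,\qquad b=\beta^2=1-\Delta\sigma^2.\label{metric}
\end{equation}
The principal curvatures along $\partial_t$ and the spheres are the normal derivatives of $\ln|\Delta|^{1/2}$ and $\ln r$. The sum of all four is ${\rm div}\,n=r^{-2}(r^2\Delta\sigma)'$. Thus
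\begin{equation}
k_t=-r\sigma,\qquad k_\Omega=\frac{\Delta\sigma}{r},\qquad k_t+k_r=(\Delta\sigma)'.\label{k}
\end{equation}
Since $W'=2r^3/W$, the first equation in (\ref{eom}) becomes $(W\Delta\sigma)'=-3\lambda r^2$. Its solution is
\begin{equation}
W\Delta\sigma=\lambda(1-r^3)+c.\label{first}
\end{equation}
The sectional curvatures of (\ref{metric}) are
\begin{equation}
K_{tr}=b+\frac{rb'}{2},\qquad K_{t\theta}=b,\qquad K_{r\theta}=b-\frac{\Delta b'}{2r},\qquad K_{\theta\phi}=b+\frac{1-b}{r^2}.\label{K}
\end{equation}
The Kretschmann scalar is $4(K_{tr}^2+2K_{t\theta}^2+2K_{r\theta}^2+K_{\theta\phi}^2)$. For $r>1$, the comoving geodesics obey the Friedmann-type equation
\begin{equation}
\Big(\frac{dr}{ds}\Big)^2=r^2-1+\frac{[\lambda(1-r^3)+c]^2}{r^4+Q^2},\label{fried}
\end{equation}
where $s$ is proper time. If $c\neq0$, they reach $r=1$ a finite time in the past, and there $b\to\infty$. So every solution with $c\ne0$ begins in a big bang.

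From now on $c=0$. The factor $1-r$ then cancels in (\ref{first}):
\begin{equation}
\sigma=\frac{\lambda(1+r+r^2)}{(1+r)W},\qquad b=\frac{Q^2-G(r)}{W^2}.\label{sb}
\end{equation}
Both functions are analytic at $r=1$. The zeros of $b$ are controlled by
\begin{equation}
G'(r)=2r\Big[\lambda^2\frac{(1+r+r^2)(1-2r-2r^2)}{(1+r)^2}-2r^2\Big].
\end{equation}
The numerator equals $1-(r+r^2)-2(r+r^2)^2$. So the bracket decreases strictly from $\lambda^2$ to a negative value on $[0,r_1]$, where $r_1=(\sqrt3-1)/2$, and is negative afterwards. Therefore $G$ rises from $\lambda^2$ to a single maximum at some $r_*<r_1$ and then falls, with $G(1)=-1$. The first term of $G$ is largest at $r_1$, so
\begin{equation}
\lambda<Q_*<\tfrac32\big(2\sqrt3-3\big)^{1/2}\lambda<1.022\,\lambda .
\end{equation}

Suppose $Q>Q_*$. In any smooth invariant extension, $c$ and the charges are continuous functions of $n$ and $\mathcal F$, so they keep their values across $r=1$. Now $b>0$ for all $r\ge0$. A radial light ray of Killing energy $E\neq0$ obeys $\dot r^2=bE^2$ and reaches $r=0$ at finite affine parameter. There $K_{\theta\phi}\sim\lambda^2/(Q^2r^2)$ diverges. This proves that the conditions in (A) are necessary.

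\emph{The wormhole.} Suppose $Q\le Q_*$, and let $r_0\in[r_*,1)$ be the largest zero of $b$. Define $R(z)$ by
\begin{equation}
R'^2=Y(R),\qquad R''=\tfrac12Y'(R),\qquad Y=\frac{b}{\sigma^2}=\frac1{\sigma^2}-\Delta,\label{R}
\end{equation}
choosing a solution that passes through $R=1$. Since $Y=O(r^2)$, it exists for all real $z$. If $Q<Q_*$, the zero $r_0$ is simple. After a shift of $z$, the function $R$ is then even and increases from $R(0)=r_0$ to infinity. If $Q=Q_*$, then $R$ is monotonic and approaches $r_*$ along an infinite throat. In both cases, we set
\begin{equation}
\Sigma=\{\,r=R(z)\,\}\subset dS_4\times\mathbb R .
\end{equation}
The one-form $n=\sigma(dr-R'dz)$ has squared norm $\sigma^2(\Delta+R'^2)=1$ on all of $\Sigma$, including $r=1$ and $r=r_0$. So $\Sigma$ is an analytic timelike hypersurface and a closed subset of $\mathcal M$. The field (\ref{flux}) is analytic on it, with $\sup|e|<1$. Equations (\ref{eom}) hold where $r\neq1$ and $R'\neq0$, and hence everywhere by continuity. For example, $\lambda=1$ and $Q^2=23/24$ give $r_0=1/2$.

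For $Q<Q_*$, the slice at fixed $X_0$ is the closed curve $X_1^2+R(z)^2=1+X_0^2$ times $S^2$. The time function $X_0$ is proper on $\Sigma$, so these slices are Cauchy surfaces. Each half, $z>0$ or $z<0$, is a three-sphere with two antipodal balls removed. The $z$-component of $n$ has opposite signs on the halves, so they are a brane and an antibrane. They meet at two throats of radius $r_0$. The string flux enters each universe through one throat and leaves through the other.

At large $r$, equation (\ref{sb}) gives $\sigma=\lambda/r+O(r^{-3})$ and $b=1+\lambda^2+O(r^{-2})$, as convergent series in $1/r$. Hence (\ref{k}) and (\ref{K}) are bounded on $r\ge r_0$, and all four sectional curvatures tend to $1+\lambda^2=\sec^2\alpha$. Each universe thus becomes isotropic and approaches de Sitter space.

\emph{Completeness.} Consider a geodesic of $\Sigma$ with affine parameter $s$ and squared norm $-\kappa$, of either sign or zero. Its angular momentum $L$ and Killing energy $E=\frac12(V\dot U-U\dot V)$ are conserved. Differentiating $UV=\Delta$ gives $\Delta\,\dot U\dot V=r^2\dot r^2-E^2$. We insert this and $\dot r=R'\dot z$ into $\dot U\dot V+\dot r^2+L^2/r^2+\dot z^2=-\kappa$, multiplied by $\Delta$. The result is
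\begin{equation}
\dot z^2=\sigma^2\,[E^2-\mathcal V(r)],\qquad \mathcal V=\Delta\Big(\kappa+\frac{L^2}{r^2}\Big).\label{zdot}
\end{equation}
This holds on the horizons as well. Its right side is bounded on $r\ge r_0$. So $\dot z$ is bounded, and $z$, $r$ and $\dot r$ are bounded on finite intervals of $s$.

It remains to control $U$ and $V$. The acceleration of the curve in $\mathcal M$ is normal to $\Sigma$, say $\mu(\nabla r-R'\partial_z)$. On $dS_4$, we have ${\rm Hess}\,U=-U\,ds_4^2$, ${\rm Hess}\,r=-r\,ds_4^2+r\,d\Omega^2$ and $\nabla r\cdot\nabla U=-rU$. Therefore
\begin{equation}
\ddot z=-\mu R',\qquad \ddot r=r(\kappa+\dot z^2)+\frac{L^2}{r^3}+\mu\Delta,\qquad \ddot U=(\kappa+\dot z^2-\mu r)\,U,
\end{equation}
and $V$ obeys the same equation as $U$. Comparison with $\ddot r=R''\dot z^2+R'\ddot z$ gives
\begin{equation}
\mu=\sigma^2\Big[R''\dot z^2-r(\kappa+\dot z^2)-\frac{L^2}{r^3}\Big].
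\end{equation}
Thus, on any finite interval, $U$ and $V$ solve linear equations with bounded coefficients. They and their derivatives stay bounded, as does the angular velocity $L/r^2$. The tangent vector remains in a compact subset of $T\Sigma$, so the geodesic extends. Hence $\Sigma$ is complete for timelike, null and spacelike geodesics, and (A) is proved.

Now take $Q<Q_*$ and $\kappa>0$. Then $\mathcal V$ is strictly decreasing. If $E^2>\mathcal V(r_0)$, then $\dot z$ never vanishes, and the observer crosses a wormhole from the infinite past of one universe to the infinite future of the other. If $E^2<\mathcal V(r_0)$, there is a single turning point, at which $\ddot z=\sigma^2(r\kappa+L^2/r^3)R'\neq0$. The observer then comes from $r=\infty$ and returns there. The exceptional geodesics are those with $E^2=\mathcal V(r_0)$, a set of measure zero. This completes the proof of (B).

\emph{Perturbations.} For a brane written as a graph, let $u=(\Pi,p,D,B)$ collect the momentum and spatial gradient of the height, the electric displacement and the magnetic field, in an orthonormal frame. The DBI energy density $\mathcal H$ is given by (see, for example, \cite{GHY})
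\begin{equation}
\mathcal H^2=1+|u|^2+(D\cdot p)^2+(B\cdot p)^2+|D\times B-\Pi p|^2 .\label{ham}
\end{equation}
Wherever the last three terms vanish, the Hessian $\mathcal H''$ is at least that of $\sqrt{1+|u|^2}$, and so is positive definite. The principal part of Hamilton's equations is $\partial_tu=J^i\partial_i(\partial\mathcal H/\partial u)$, where
\begin{equation}
J^i\partial_i(a_1,a_2,a_3,a_4)=({\rm div}\,a_2,\ \nabla a_1,\ {\rm curl}\,a_4,\ -{\rm curl}\,a_3).
\end{equation}
The matrices $J^i$ are symmetric. Near such points the system is therefore symmetric hyperbolic, with symmetrizer $\mathcal H''$.

We use the standard theory of these systems in three space dimensions \cite{Kato}. Solutions exist locally, are unique in domains of dependence, and depend continuously on the data in $H^k$, $k\ge3$, over compact time intervals. They continue smoothly while they stay bounded in $C^1$ within a compact part of the hyperbolic region.

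First, consider a slab $|X_0|\le T$ of $\Sigma$. We write nearby branes as graphs in Gaussian normal coordinates, with zero shift on $\Sigma$. We add the height as an unknown and replace its gradient by $p$. The dependence of the metric on the height and the Wess--Zumino term then contribute only undifferentiated terms. On $\Sigma$ itself, $\Pi=p=0$, and $D$ and $B$ are both radial. So $\mathcal H''>0$, and small perturbations exist and remain small throughout the slab.

Next, consider the future ends of the geodesics from $\mathcal K$ that lie in $z>0$. The other three cases follow by reflecting $z$ or $X_0$. We use the coordinates $U=e^\tau$ and $\vec X=e^\tau\vec x$, in which $ds_4^2=-d\tau^2+e^{2\tau}d\vec x^{\,2}$. Causal curves obey $|d\vec x/d\tau|\le e^{-\tau}$. Once a geodesic has $r=e^\tau|\vec x|>2$, it therefore moves by less than $|\vec x|/2$ in its whole future. By compactness, all these ends lie at late times in one shell $\mathcal A=\{a_-\le|\vec x|\le a_+\}$ with $a_->0$.

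Here we take $z$ as the height. Including the volume factor $e^{3\tau}$, the action (\ref{action}) gives exactly
\begin{equation}
\partial_\tau v=e^{-\tau}J^i\mathcal H''(u)\,\partial_iv-Mv,\qquad v=u-u_\infty,\qquad u_\infty=(\lambda,0,0,0),\label{late}
\end{equation}
where $M={\rm diag}(3,1,2,2)$ on the four blocks. By (\ref{ham}),
\begin{equation}
\mathcal H''(u_\infty)={\rm diag}(\cos^3\alpha,\ \sec\alpha,\ \cos\alpha,\ \cos\alpha).
\end{equation}
This matrix commutes with $M$. The nonzero characteristic speeds at $u_\infty$ equal $e^{-\tau}\cos\alpha$, so all speeds are below $e^{-\tau}$ for small $v$.

For a solution on $\mathbb R^3$, put $I=\sum_{|\nu|\le3}\int\partial^\nu v\cdot\mathcal H''(u)\,\partial^\nu v\,d^3x$. We differentiate this and integrate the principal term by parts, using the symmetry of $\mathcal H''J^i\mathcal H''$. Since $M\ge1$, the damping term contributes at most $-2I+C\|v\|_\infty I$. The commutators and the derivatives of $\mathcal H''$ contribute at most $C\|v\|_{C^1}I$, by Moser's inequalities. With $H^3\subset C^1$, we obtain for small $I$ and $\tau\geq0$
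\begin{equation}
\frac{dI}{d\tau}\le-2I+CI^{3/2},
\end{equation}
where $C$ is independent of $\tau$. Data at any time $\tau_1\ge0$ with $I$ below a fixed constant thus give a solution for all $\tau\ge\tau_1$. It satisfies
\begin{equation}
\|v\|_{C^1}+\|\partial_\tau v\|_\infty=O(e^{-\tau/2}).\label{decay}
\end{equation}

On $\Sigma$, we have $\partial_\tau z=r\sigma/\sqrt b=\sin\alpha+O(r^{-2})$, $p=O(r^{-1})$ and $D,B=O(r^{-2})$. Hence $v=O(e^{-\tau})$ in $C^3$ on a fixed neighbourhood of $\mathcal A$. We choose $\tau_1$ large, then a slab containing this neighbourhood at time $\tau_1$, and then a small enough perturbation. We multiply the perturbed $v(\tau_1)$ by a fixed cutoff equal to one near $\mathcal A$, and evolve it by (\ref{late}).

Signals and geodesics travel a coordinate distance of at most $e^{-\tau_1}$ after $\tau_1$. So the perturbed geodesics stay in a region that the cutoff cannot influence. The constraints hold there, because ${\rm curl}\,p$, ${\rm div}\,D$ and ${\rm div}\,B$ obey homogeneous linear equations in $\tau$ at fixed $\vec x$. The perturbed brane therefore exists in this region for all future time and obeys (\ref{decay}).

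In the frame $(\partial_\tau,e^{-\tau}\partial_i)$, its metric and connection differ by $O(e^{-\tau/2})$ from those of the de Sitter metric $-\cos^2\!\alpha\,d\tau^2+e^{2\tau}d\vec x^{\,2}$. By the Gauss equation, so does its curvature. Along a timelike geodesic,
\begin{equation}
\ddot\tau=-\sec^2\!\alpha\;e^{2\tau}\Big|\frac{d\vec x}{ds}\Big|^2+O(e^{-\tau/2})\,\dot\tau^2 .
\end{equation}
Hence $d\ln\dot\tau/d\tau\le Ce^{-\tau/2}$, and $\dot\tau$ is bounded. Reaching $\tau=\infty$ takes infinite proper time, which proves (C).

\section{The complete BIon in M-theory}\label{s3}

In this section, we obtain the same universes from an M5-brane wrapped on a two-torus. We then compare them with a universe that starts as a bundle of strings.

With $f$, $h$ and the period of $\chi$ as before, and with $w_1,w_2$ periodic, take
\begin{align}
ds^2&=h^{1/3}\Big(\rho^2ds_4^2+\rho_0^2dz^2+\frac{d\rho^2}{f}+dw_1^2+dw_2^2\Big)+h^{-2/3}\big(f\,d\chi^2+dy_1^2+dy_2^2\big),\nonumber\\
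*F_4&=3\rho_0^4\sin\alpha\cos\alpha\;\omega_4\wedge dz\wedge dw_1\wedge dw_2 .\label{m}
\end{align}
The form $F_4$ lies along $(\rho,\chi,y_1,y_2)$. It is closed and co-closed, and $F_4\wedge F_4=0$. Its magnitude is $\mathcal E=3\rho_0^3\sin\alpha\cos\alpha/(\rho^4h^{7/6})$. Einstein's equations require the Ricci eigenvalue $\mathcal E^2/3$ along $F_4$ and $-\mathcal E^2/6$ elsewhere. The formula for $\Box$ and the identities (\ref{box}) hold with $h^{1/2}$ replaced by $h^{1/3}$. With the Bianchi identity, they give these eigenvalues. So (\ref{m}) is a smooth and complete solution of eleven-dimensional supergravity.

The equations of an M5-brane wrapped on $w_2$ are equivalent to those of a D4-brane in the reduced type IIA background \cite{APPS}. On $\{\rho=\rho_0,\ y=0\}$, the dilaton has zero gradient. The Neveu--Schwarz two-form and the Ramond--Ramond one-form vanish. All legs of $F_4$ are normal to this set, so the coupling $C_3\wedge F$ gives neither a force nor a current.

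We wrap the D4-brane on $w_1$. Per unit coordinate area of the torus, its volume term has coefficient $\rho_0^4\cos^2\alpha$, and its Wess--Zumino term has coefficient $3\rho_0^4\sin\alpha\cos\alpha$. Their ratio is $3\lambda$. After a constant rescaling of the gauge field, we recover (\ref{action}), now with $\ell=\rho_0\cos^{1/3}\alpha$.

Therefore $\Sigma\times T^2$ is an exact, geodesically complete solution describing an M5-brane and an anti-M5-brane joined by wormholes. The charges $Q_e$ and $Q_m$ count M2-branes that thread the wormholes and wrap $w_2$ and $w_1$. Statements (A), (B) and (C) hold for the same four-dimensional fields as before.

Finally, the picture of \cite{Sepehri}, in which the scale factor grows from zero out of fundamental strings, can also be realized exactly. The vacuum bubble built from the seven-dimensional Schwarzschild metric has a totally geodesic wall $dS_5$ \cite{AFHS}. Take its product with $T^4$, and reduce on one circle. Place a D4-brane on $S^3\times S^1$, where $S^3$ has radius $a$ in static coordinates of $dS_5$ and the electric flux $q>0$ runs along a circle of the torus.

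Gauss's law gives this brane the rest mass $\sqrt{a^6+q^2}$, as in (\ref{flux}). Its conserved Killing energy is $\sqrt{a^6+q^2}\,\sqrt{1-a^2+\dot a^2}$, where the dot refers to proper time. Setting this equal to $q$, the energy of the wound strings alone, we obtain a closed FRW universe with
\begin{equation}
\Big(\frac{\dot a}{a}\Big)^2=1-\frac{a^4}{a^6+q^2}.
\end{equation}
For $q^2>4/27$, the right side is positive for all $a$. This universe always expands, and $a\sim e^s$ as $s\to-\infty$. It therefore starts as fundamental strings and has infinite age. However, $\int_{-\infty}a\,ds$ is finite and the scalar curvature diverges as $6/a^2$. So its induced metric is singular although it passes the test used in \cite{Sepehri}. This shows that the completeness proved for $\Sigma$ is a strictly stronger property.

\section{Summary and Discussion}\label{s4}

We have replaced the approximate argument of \cite{Sepehri} by exact solutions in string theory and M-theory. Among invariant expanding branes, $c\neq0$ gives a big bang, and $c=0$ with $Q>Q_*$ gives a singularity at $r=0$. For $c=0$ and $Q=Q_*$, there is one complete universe with infinite throats. For $c=0$ and every $Q<Q_*$, there are a universe and an anti-universe joined by traversable wormholes. Every freely falling observer in them has an infinite past and future, and every light ray is complete. For compact families of nonexceptional observers, this survives small nonlinear perturbations.

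These are theorems about classical probe branes and their induced metrics. At fixed $\lambda$ and $Q$, derivative corrections and backreaction are estimated to be of relative size $\alpha'/\ell^2$ and $g_s\alpha'^2/\ell^4$, which can be made as small as desired. We have not controlled their accumulation over infinite time, and gravity on the brane is not dynamical. The backgrounds break supersymmetry and are expected to share the instabilities of bubbles discussed in \cite{AFHS}.

Statement (C) keeps the background fixed and the brane inside $\mathcal M$, and it does not assert that the throats are stable. Translation in $z$ gives a zero mode with one node, so we expect each throat to have one growing spherical mode. The end state of that mode remains open. By (C), it cannot make the observers in $\mathcal K$ incomplete when its initial amplitude is small enough.

\end{document}
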